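\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}[subsection]
\newtheorem{prp}[lma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wt}{\widetilde}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\bDiff}{\widetilde{\operatorname{Diff}}}
\newcommand{\hAut}{\operatorname{hAut}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Families of knots and their Smale classes]
{Families of differential knots in codimension two and their Smale classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
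For every $n\ge3$ we determine the maps induced on rational cohomology and on higher rational homotopy by the inclusion of the space of long $n$-knots in $(n+2)$-space into the space of immersions. The map on homotopy is zero. The map on cohomology is zero in positive degrees if $n$ is even. If $n$ is odd, all but one of the polynomial generators stay algebraically independent, and the remaining one vanishes.

The proof rests on a signature formula for families of knots and on a construction of families with arithmetic monodromy. We also compute the rational cohomology of the spaces of many simple fibred knots, in degrees up to about $n/3$, in terms of arithmetic groups and the space of the unknot.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Having classified immersions of spheres, Smale \cite{S} asked which regular homotopy classes contain embeddings. For $S^n\to\R^{n+2}$ this was settled by Hughes and Melvin \cite{HM}: the Smale invariant of a knot is proportional to the signature of a Seifert surface. For $n=3$ the obstruction lies in $\Z_{24}$. Ekholm \cite{E} described it geometrically, and presented Smale's question as part of a larger one: how does the space of embeddings lie in the space of immersions? See also \cite{ES}.

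These results concern path components. Theorem~\ref{main} below answers the larger question over $\Q$, in all degrees and for all $n\ge3$. The cohomology of the space of immersions is generated by higher analogues of the Smale invariant. They all vanish on families of knots parameterized by spheres. Nevertheless, for odd $n$, all but one of them are nonzero on families over other manifolds. Theorem~\ref{index} explains this: they are characteristic classes of the flat bundle formed by the Alexander modules. In degree zero it reduces to the formula of Hughes and Melvin.

Realizing the classes requires information about the components of \emph{nontrivial} knots. In 3-space these components are aspherical and were described by Hatcher \cite{H2} and Budney \cite{Bu}. In codimension at least three, the rational homotopy of knot spaces is computed by graph complexes \cite{AT,FTW}. For high dimensional knots of codimension two, classes have been detected by configuration space integrals \cite{Wa,Ir}, and the component of the unknot has been studied through diffeomorphisms of solid tori \cite{BR,LM}. We know of no earlier computation for the component of a nontrivial knot. Theorems~\ref{space} and~\ref{stable} give one in a range of degrees. For a natural sequence of knots, the answer contains a polynomial ring with one generator in each even degree, as it does for moduli of surfaces \cite{MW}.

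The signature formula combines Milnor's duality theorem \cite{Mi} and an argument of Novikov \cite{No} with the theorems of Atiyah \cite{At} and Meyer \cite{Me}. The families come from the free loop space of the moduli space of a Seifert surface. There we use work of Kreck \cite{Kr}, Berglund and Madsen \cite{BM}, and Kupers and Randal-Williams \cite{KR}. All our results are rational. We do not determine the torsion, which is known to be subtle already for derivatives of diffeomorphisms of discs \cite{CSS}.

\section{Main results}
\noindent
Here we state the four theorems. Throughout, $n\ge3$, and homology and cohomology have rational coefficients unless others are indicated.

\subsection{The inclusion of embeddings in immersions}
\noindent
Let $\cI$ be the space of immersions $\R^n\to\R^{n+2}$ which are standard outside the cube $[-1,1]^n$ and take its interior into $(-1,1)^{n+2}$. Let $\cK\subset\cI$ be the subspace of embeddings, or \emph{knots}. Up to homotopy, these are the spaces of immersions and embeddings $S^n\to S^{n+2}$ with prescribed 1-jet at one point. We write $\cK_K$ for the component of a knot $K$, and $\cU$ for the component of the unknot.

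In Section~\ref{secsmale} we define the \emph{Smale classes} $\Omega_i\in H^{4i-n-1}(\cI)$. For $n=3$, $\Omega_1$ is twice the Smale invariant, up to sign. If $n=2m-1$, then each component of $\cI$ has cohomology ring
$$
\Q[\,\Omega_i : m/2<i\le m\,].
$$

\begin{thm}\label{main}
Let $\cI'$ be a component of $\cI$ which contains an embedding, and let $\cK'=\cK\cap\cI'$.
\begin{itemize}
\item[(a)] If $n$ is even, then $H^k(\cI')\to H^k(\cK')$ is zero for all $k>0$.
\item[(b)] If $n=2m-1$, then the kernel of $H^*(\cI')\to H^*(\cK')$ is the ideal generated by $\Omega_m$.
\item[(c)] For every knot $K\in\cK'$ and every $k>0$, the image of $\pi_k(\cK,K)\to\pi_k(\cI,K)$ is finite.
\end{itemize}
\end{thm}
\noindent
Theorem~\ref{main} is proved in Section~\ref{pfmain}. For 3-knots in 5-space it says that the Smale invariant itself is the only rational class of immersions which survives on embeddings. For each odd $n\ge5$ there are further ones, and none of them is detected by homotopy groups.

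\subsection{A signature formula}\label{secform}
\noindent
Let $n=2m-1$. Surgery on a knot gives a closed manifold $Y$ with an infinite cyclic cover $\wt Y$. The spaces $H^m(\wt Y;\R)$ are finite dimensional and form a flat bundle $\cH$ over $\cK$. It carries a nonsingular $(-1)^m$-symmetric form $\langle\,,\rangle$, see Section~\ref{seclocal}. The form
$$
h(x,y)=(\sqrt{-1})^m\langle x,\bar y\rangle
$$
on $\cH\otimes\C$ is Hermitian. Split $\cH\otimes\C=\cH^+\oplus\cH^-$ into a positive and a negative definite subbundle, and put $\eta=\cH^+-\cH^-$. Let $s_i$ be the coefficient of $p_i$ in Hirzebruch's polynomial $L_i$. It is a nonzero multiple of the Bernoulli number $B_{2i}$, so $s_i\neq0$.

\begin{thm}\label{index}
If $n$ is even, all $\Omega_i$ vanish on $\cK$. If $n=2m-1$ and $2i\ge m$, then
$$
s_i\,\Omega_i=\pm\,2^{2i-m}\ch_{2i-m}(\eta)\quad\text{in } H^{4i-2m}(\cK),
$$
with a sign depending only on $n$ and $i$.
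\end{thm}
\noindent
Theorem~\ref{index} is proved in Section~\ref{pfindex}. For $n=3$ and $i=1$ it says that the Smale invariant is $\pm\frac32$ times the signature.

\subsection{The space of a fibred knot}\label{secfib}
\noindent
Let $n=2m-1$ with $m\ge3$. Let $W$ be a connected sum of $g$ copies of $S^m\times S^m$, with an open disc removed, and let $H=H_m(W;\Z)$. Call $\varphi\in\Aut(H)$ \emph{admissible} if $1-\varphi$ is an automorphism of $H$ and $\varphi$ is induced by a diffeomorphism $\psi$ of $W$ which fixes the boundary.

The open book with monodromy $\psi$ determines a knot $K_\varphi$, see Section~\ref{secknots}. Let $\Gamma_\varphi$ be the arithmetic group of those isometries of the intersection form on $H$ which commute with $\varphi$. Loops of knots based at $K_\varphi$ act on $H$ through $\Gamma_\varphi$.

\begin{thm}\label{space}
Let $n\ge11$, let $\varphi$ be admissible, and let $K=K_\varphi$. The image $\Gamma$ of $\pi_1(\cK_K)$ has finite index in $\Gamma_\varphi$, and in degrees at most $N=\lfloor n/3\rfloor-3$ there is an isomorphism of algebras
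$$
H^*(\cK_K)\cong H^*(\Gamma)\otimes H^*(\cU).
$$
\end{thm}
\noindent
In this range $H^*(\cU)$ is known from the algebraic $K$-theory of $\Z$, see \cite{LM}.

In Section~\ref{seceis} we define admissible automorphisms $\varphi_r$, $r\ge1$, with characteristic polynomial $(t^2-t+1)^{2r}$. For the knots $K_r=K_{\varphi_r}$ we also define classes $\kappa_j\in H^{2j}(\cK_{K_r})$.

\begin{thm}\label{stable}
Fix an odd $n\ge5$ and let $r$ be sufficiently large. Then
$$
\Q[\kappa_1,\kappa_2,\dots]\longrightarrow H^*(\cK_{K_r})
$$
is injective in degrees at most $n-3$. If $n\ge11$, then in degrees at most $N$,
$$
H^*(\cK_{K_r})\cong\Q[\kappa_1,\kappa_2,\dots]\otimes H^*(\cU).
$$
For $2i>m$, the restriction of $\Omega_i$ is a nonzero rational multiple of $\kappa_{2i-m}$.
\end{thm}
\noindent
Theorems~\ref{space} and~\ref{stable} are proved in Sections~\ref{pfspace} and~\ref{pfstable}. The range of injectivity is close to optimal, since Theorem~\ref{main} gives $\kappa_m=0$ in degree $n+1$.

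\section{The Smale classes}\label{secsmale}
\noindent
In this section we define the Smale classes and find a relation which they satisfy on embeddings.

\subsection{Definition}\label{secdef}
\noindent
Since $n\ge3$, the space of based maps $S^n\to BSO(2)$ is contractible. Thus an element of $\cI$ has a normal framing which is standard outside the cube, unique up to contractible choice. The derivative and this framing give a based map $S^n\to SO(n+2)$. By Smale's theorem \cite{S},
$$
\cI\simeq\operatorname{Map}_*(S^n,SO(n+2)).
$$
Connected sum corresponds to the loop sum.

A family $P\to\cI$ therefore gives a map $G\colon P_+\wedge S^n\to SO(n+2)$. This is the clutching function of an oriented vector bundle $\xi$ over $P_+\wedge S^{n+1}$. Let $u$ generate $H^{n+1}(S^{n+1};\Z)$, and define $\Omega_i$ by
$$
p_i(\xi)=\Omega_i\times u .
$$
For even $n$, define also $E\in H^1(\cI)$ by $e(\xi)=E\times u$. These classes are additive under connected sum.

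The components of $\cI$ are all equivalent to a connected $H$-space. The groups $\pi_k(\cI)\otimes\Q=\pi_{n+k+1}(BSO(n+2))\otimes\Q$, $k>0$, have a basis dual to the classes $\Omega_i$ with $n+1<4i\le2n+2$, together with $E$ if $n$ is even. Hence these classes freely generate the cohomology of each component.

\subsection{Secants}
\noindent
The next lemma uses the classical deformation of tangents into secants.

\begin{lma}\label{secant}
On $\cK$ we have $E=0$ if $n$ is even, and $\Omega_m=0$ if $n=2m-1$.
\end{lma}
\begin{proof}
For $f\in\cK$ and $0<t\le3$, put
$$
v_t(x)=\frac{f(x+te_1)-f(x)}{|f(x+te_1)-f(x)|},
$$
and let $v_0$ be the unit vector in the direction of $\partial f/\partial x_1$. This is a homotopy of maps $\R^n\to S^{n+1}$ which equal $e_1$ outside a fixed compact set. It depends continuously on $f$. At most one of $x$ and $x+3e_1$ lies in the cube, and it follows that $v_3$ has positive first coordinate everywhere.

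Thus, for any family of knots, the first column of $G$ is null-homotopic, and $\xi\cong\xi'\oplus\R$. This gives $e(\xi)=0$. If $n=2m-1$, then $\xi'$ has rank $2m$. Hence $p_m(\xi)=e(\xi')^2$, which is zero because the base is a suspension.
\end{proof}

\section{The signature of a family of knots}
\noindent
In this section we prove Theorem~\ref{index}, by computing the signature of a Seifert surface of a whole family in two ways.

\subsection{The flat bundle}\label{seclocal}
\noindent
Fix an unknotted sphere in $\R^{n+2}$ which meets $[-1,1]^{n+2}$ in $[-1,1]^n$. Inserting $f\in\cK$ in the cube gives a framed knot $S^n\to\R^{n+2}\subset S^{n+2}$. Let $X$ be its exterior in $S^{n+2}$, and let
$$
Y=X\cup(D^{n+1}\times S^1).
$$
The projection to $S^1$ extends to a map $\theta\colon Y\to S^1$ which, outside the cube, is the standard map for the unknot. The space of such extensions is contractible, because $H^0(X,\partial X;\Z)=H^1(X,\partial X;\Z)=0$. Let $\wt Y$ be the pullback of $\R\to S^1$ along $\theta$.

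We use the following results of Milnor \cite{Mi}. The cohomology $H^*(\wt Y;\R)$ is finite dimensional. It satisfies Poincar\'e duality of dimension $n+1$, and the fundamental class is represented by a lifted regular fibre of $\theta$. For $n=2m-1$, this defines the flat bundle $\cH$ and its form. The deck transformation acts on $\cH$ as a parallel isometry.

\subsection{The Seifert surface of a family}
\noindent
Let $P$ be a closed, connected, oriented and stably parallelizable manifold of dimension $k=4i-n-1$. Let $P\to\cK$ be a smooth family. The manifolds $Y$ form a bundle $Z\to P$, and there is a map $\theta\colon Z\to S^1$ as above.

Let $V$ be a regular fibre of $\theta$ which misses $P\times\{\infty\}$. It is a closed oriented $4i$-manifold of the form
$$
V=V_0\cup(P\times D^{n+1}),\qquad V_0\subset P\times\R^{n+2}.
$$

\begin{lma}\label{hirz}
$\sigma(V)=\pm s_i\langle\Omega_i,[P]\rangle$.
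\end{lma}
\begin{proof}
Fix a stable framing of $P$. The cooriented hypersurface $V_0$ inherits a stable framing from $P\times\R^{n+2}$. Give $P\times D^{n+1}$ the stable framing of the Seifert disc of the constant family of unknots. Along $P\times S^n$ the two framings differ by the map $G$ of Section~\ref{secdef}.

Hence $TV$ is stably isomorphic to $\pm c^*\xi$, where $c\colon V\to P_+\wedge S^{n+1}$ is the map of degree one which collapses $V_0$. Products of Pontryagin classes of $\xi$ vanish, so $L_i(TV)=\pm s_i\,c^*p_i(\xi)$. The lemma follows from Hirzebruch's signature theorem.
\end{proof}

Let $\wt Z$ be the infinite cyclic cover defined by $\theta$, and lift $V$ to $\wt Z$. Consider the symmetric form $(x,y)\mapsto\langle x\cup y,[V]\rangle$ on $H^{2i}(\wt Z;\R)$, and denote its signature by $\sigma(\wt Z)$. The next lemma is due to Novikov \cite{No}. We recall the proof.

\begin{lma}\label{nov}
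$\sigma(\wt Z)=\sigma(V)$.
\end{lma}
\begin{proof}
Write $\wt Z=Z_+\cup_VZ_-$, and let $A_\pm\subset H^{2i}(V;\R)$ be the image of $H^{2i}(Z_\pm;\R)$. By the Mayer--Vietoris sequence, the image of $H^{2i}(\wt Z;\R)$ is $A=A_+\cap A_-$. Thus $\sigma(\wt Z)=\sigma(A)$.

The subspace $A_\pm^\perp$ is Poincar\'e dual to the kernel of $H_{2i}(V;\R)\to H_{2i}(Z_\pm;\R)$. It is isotropic, because $V=\partial Z_\pm$. So $A^\perp=A_+^\perp+A_-^\perp$ is a sum of two isotropic subspaces, and has signature zero. Finally, $\sigma(V)=\sigma(A)+\sigma(A^\perp)$.
\end{proof}

For $n=2m-1$, let $\sigma(P;\cH)$ be the signature of the form on $H^{k/2}(P;\cH)$.

\begin{lma}\label{chs}
If $n$ is even, then $\sigma(\wt Z)=0$. If $n=2m-1$, then $\sigma(\wt Z)=\pm\sigma(P;\cH)$.
\end{lma}
\begin{proof}
We follow \cite{CHS,Me}. Consider the real Serre spectral sequence of $\wt Y\to\wt Z\to P$. By Milnor's duality and duality on $P$, the page $E_2$ is a finite dimensional Poincar\'e algebra with top term $E_2^{k,n+1}=\R$. No differential enters or leaves this term, so it equals $H^{4i}(\wt Z;\R)$. Evaluation on $[V]$ is its orientation, since $V$ meets a generic fibre $\wt Y$ in the fundamental class.

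The differential $d_r$ is a derivation. Thus, if $E_r$ is a Poincar\'e algebra, then $\ker d_r=(\operatorname{im}d_r)^\perp$. It follows that $E_{r+1}$ is a Poincar\'e algebra with the same signature as $E_r$.

On $H^{2i}(\wt Z;\R)$, the classes of filtration greater than $k/2$ form an isotropic subspace, and its orthogonal complement is the space of classes of filtration at least $k/2$. So $\sigma(\wt Z)$ is the signature of $E_\infty$, and hence that of $E_2$. In total degree $2i$, the terms $E_2^{p,q}$ with $p\ne k/2$ are paired hyperbolically. If $n$ is even, then $k$ is odd and no other term occurs. If $n=2m-1$, the remaining term is $H^{k/2}(P;\cH)$.
\end{proof}

\subsection{Proof of Theorem~\ref{index}}\label{pfindex}
\noindent
The twisted signature theorem \cite{At,Me}, see also \cite{R2}, states that
$$
\sigma(P;\cH)=\pm\Bigl\langle\sum_j2^j\ch_j(\eta)\,L(TP),\,[P]\Bigr\rangle .
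$$
Since $P$ is stably parallelizable, the right hand side is $\pm2^{k/2}\langle\ch_{k/2}(\eta),[P]\rangle$, and $k/2=2i-m$.

By Lemmas~\ref{hirz}, \ref{nov} and~\ref{chs}, the asserted identities hold after evaluation on $[P]$. All signs depend only on the dimensions. Rational framed bordism is rational homology, so the classes $[P]$ span $H_k(\cK)$. \qed

\section{Special families}\label{secspecial}
\noindent
In this section we construct a family of knots whose parameter space has, in low degrees, the cohomology of an arithmetic group. We keep the notation of Section~\ref{secfib}, with $\varphi$ admissible and $m\ge3$.

The symbols $\Diff(M)$, $\bDiff(M)$ and $\hAut(M)$ denote the diffeomorphisms, block diffeomorphisms and homotopy automorphisms of $M$ which fix the boundary. We will use the following remark several times. A locally finite group has no higher homology with coefficients in any rational module. Thus, if $\pi_1(A)$ is locally finite, $H_*(A)$ is the space of coinvariants of the homology of the universal cover of $A$.

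\subsection{Diffeomorphisms of the page}
\noindent
Put $c=2m-4$ if $1$ is not an eigenvalue of $\varphi$ on $H^{\otimes3}\otimes\Q$. Otherwise put $c=m-2$.

\begin{lma}\label{eigen}
For $2\le j\le c$, the endomorphism $\psi-1$ of $\pi_j(B\Diff(W))\otimes\Q$ is invertible.
\end{lma}
\begin{proof}
Call a finite dimensional rational vector space with an action of $\psi$ \emph{good} if $1$ is not an eigenvalue. This property passes to subspaces, quotients and extensions. The space $H\otimes\Q$ is good, and the intersection form identifies it with its dual.

By Morlet's disjunction lemma \cite[Corollary 3.2]{BLR}, see also \cite[Section 4]{R1}, the map
$$
\bDiff(D^{2m})/\Diff(D^{2m})\longrightarrow\bDiff(W)/\Diff(W)
$$
is $(2m-4)$-connected. The homotopy groups of $\bDiff(D^{2m})$ are finite, and $\pi_j(B\Diff(D^{2m}))\otimes\Q=0$ for $j\le2m-4$ by \cite[Theorem A]{KR}. Hence, for $2\le j\le2m-4$, the space $\pi_j(B\Diff(W))\otimes\Q$ embeds equivariantly in $\pi_j(B\bDiff(W))\otimes\Q$.

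It remains to see that the latter is good for $j\le c$. This can be read off from \cite{BM}, or seen directly from the fibration
$$
\hAut(W)/\bDiff(W)\longrightarrow B\bDiff(W)\longrightarrow B\hAut(W).
$$
The $j$th homotopy group of the fibre is the structure set of $W\times D^j$ relative to the boundary. In the surgery sequence, the normal invariants supported on the top cell map rationally isomorphically to the simply connected $L$-group. So the rationalized structure set embeds in $\Hom(H,\pi_{m+j}(G/O))\otimes\Q$. Normal invariants are natural for diffeomorphisms, so $\psi$ acts here through $H$. This space is good.

By obstruction theory, $\pi_j(B\hAut(W))$ has a natural filtration by subquotients of
$$
\Hom(H,\pi_{m+j-1}(W))\quad\text{and}\quad\pi_{2m+j-1}(W).
$$
Since $W$ is a wedge of $m$-spheres up to homotopy, its rational homotopy lies in the degrees $1+s(m-1)$, where it is naturally a subspace of $H^{\otimes s}\otimes\Q$. For $2\le j\le2m-4$, the first group is therefore rationally nonzero only if $j=m$, and the second only if $j=m-1$. In both cases it is rationally a subspace of $H^{\otimes3}\otimes\Q$. By the choice of $c$, these spaces are good whenever they occur.
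\end{proof}

We need Kreck's description \cite{Kr} of $\pi_0\Diff(W)$. Its image in $\Aut(H)$ has finite index in the isometry group of the intersection form, and contains all automorphisms of the standard hyperbolic quadratic form. The kernel $T$ is an extension
$$
1\longrightarrow\Theta_{2m+1}\longrightarrow T\longrightarrow\Hom(H,S)\longrightarrow1 .
$$
Here $S$ is a finitely generated abelian group, and conjugation acts on $\Hom(H,S)$ through $H$. The finite group $\Theta_{2m+1}$ of homotopy spheres consists of diffeomorphisms supported in a disc, and it is central.

\begin{lma}\label{central}
Let $C$ be the centralizer of $\psi$ in $\pi_0\Diff(W)$. The map $C\to\Gamma_\varphi$ has finite kernel, and its image $\Gamma'$ has finite index.
\end{lma}
\begin{proof}
Since $\varphi$ is admissible, $\psi-1$ is an automorphism of $\Hom(H,S)$. Its injectivity shows that $C\cap T\subset\Theta_{2m+1}$.

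Let $C'$ be the group of mapping classes whose commutator with $\psi$ lies in $\Theta_{2m+1}$. A mapping class whose image lies in $\Gamma_\varphi$ has its commutator with $\psi$ in $T$. By the surjectivity of $\psi-1$, it can be multiplied by an element of $T$ so as to lie in $C'$. Thus $C'$ has image of finite index in $\Gamma_\varphi$. Finally, $C$ is the kernel of the commutator homomorphism $C'\to\Theta_{2m+1}$, so it has finite index in $C'$.
\end{proof}

\subsection{Free loops}
\noindent
Let $\cL$ be the component of the free loop space of $B\Diff(W)$ which contains the loop $\psi$. Write $\pi_j=\pi_j(B\Diff(W))$. Evaluation at a point of the circle gives the exact sequences
\begin{gather*}
\pi_{j+1}\xrightarrow{\ \psi-1\ }\pi_{j+1}\longrightarrow\pi_j(\cL)\longrightarrow\pi_j\xrightarrow{\ \psi-1\ }\pi_j\qquad(j\ge2),\\
\pi_2\xrightarrow{\ \psi-1\ }\pi_2\longrightarrow\pi_1(\cL)\longrightarrow C\longrightarrow1 .
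\end{gather*}
In particular there is a map $\cL\to B\Gamma'$ with connected homotopy fibre $\Phi$.

\begin{prp}\label{loops}
We have $\wt H_j(\Phi)=0$ for $j<c$. Consequently $H^j(\Gamma')\to H^j(\cL)$ is injective for $j\le c$.
\end{prp}
\begin{proof}
We may assume $c\ge2$. By Lemma~\ref{eigen}, the groups $\pi_j(\Phi)=\pi_j(\cL)$ are torsion for $2\le j<c$. By Lemmas~\ref{eigen} and~\ref{central}, $\pi_1(\Phi)$ has an abelian torsion subgroup of finite index, so it is locally finite. This proves the first statement. The second follows from the Serre spectral sequence.
\end{proof}

\subsection{From loops to knots}\label{secknots}
\noindent
The evaluation map $\cL\times S^1\to B\Diff(W)$ classifies a $W$-bundle with trivialized boundary. Regard its total space as a bundle over $\cL$. The fibre is the mapping torus $X_\psi$, and the boundary bundle is $\cL\times S^n\times S^1$. Since $1-\varphi$ is invertible, $X_\psi$ is a homology circle. Hence $X_\psi\cup(S^n\times D^2)$ is a homotopy sphere.

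Glue in only $D^n\times D^2$, where $D^n\subset S^n$ is a hemisphere. This gives a bundle $\Delta\to\cL$ of homotopy $(n+2)$-discs, with trivialized boundary, which contains the trivial subbundle $\cL\times D^n\times D^2$.

The bundle $\Delta$ need not be trivial, but this is easily corrected. Bundles of homotopy discs with trivialized boundary are classified by an associative $H$-space under boundary connected sum. Its set of components is the group $\Theta_{n+2}$, so it has homotopy inverses. Thus there is such a bundle $\Delta'$ for which the fibrewise sum $\Delta\natural\Delta'$ is trivial relative to its boundary.

Form the sum away from $D^n\times D^2$, and choose a trivialization. The discs $D^n\times0$ then form a family of knots
$$
\rho\colon\cL\longrightarrow\cK .
$$
We define $K_\varphi$ to be the image of the loop $\psi$.

Adding $\Delta'$ does not change the fibre homotopy type of the exteriors relative to their boundaries. So for this family $\wt Y\simeq W\cup D^{2m}$, and the deck transformation acts as $\varphi^{\pm1}$. Any loop in $\cK_{K_\varphi}$ preserves the intersection form on $H_m(\wt Y;\Z)=H$ and commutes with the deck transformation. This gives a map $\cK_{K_\varphi}\to B\Gamma_\varphi$, and by construction
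\begin{equation}\label{factor}
\cL\xrightarrow{\ \rho\ }\cK_{K_\varphi}\longrightarrow B\Gamma_\varphi
\quad\text{is the composite}\quad
\cL\longrightarrow B\Gamma'\longrightarrow B\Gamma_\varphi .
\end{equation}

\subsection{An Eisenstein lattice}\label{seceis}
\noindent
Let $\zeta=e^{\pi\sqrt{-1}/3}$ and $g=2r$. Write the hyperbolic lattice $H$ as $\Lambda\oplus\Hom(\Lambda,\Z)$, with $\Lambda=\Z[\zeta]^r$. Let $\varphi_r$ act on $\Lambda$ as multiplication by $\zeta$, and on the dual by the inverse transpose.

Then $\varphi_r$ preserves the hyperbolic quadratic form, and $\varphi_r(1-\varphi_r)=1$. So $\varphi_r$ is admissible. Moreover $\varphi_r^3=-1$. Hence $\varphi_r$ fixes no nonzero vector in $H^{\otimes3}\otimes\Q$, and
$$
c=2m-4=n-3 .
$$

Over $B\Gamma_{\varphi_r}$ the bundle $\cH\otimes\C$ is the orthogonal sum of the flat eigenbundles $\cH_\zeta$ and $\cH_{\bar\zeta}$. Each has rank $2r$. Each has signature $(r,r)$, because $\Lambda$ is isotropic and invariant under $\varphi_r$. Thus $\Gamma_{\varphi_r}$ is an arithmetic subgroup of the unitary group of a split Hermitian form of rank $2r$ over $\Q(\zeta)$. Split $\cH_\zeta=\cH_\zeta^+\oplus\cH_\zeta^-$ into definite subbundles, and define
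$$
\kappa_j=\ch_j(\cH^+_\zeta),\qquad j\ge1 .
$$

We use Borel's stability theorem \cite{Bo}. In a range of degrees tending to infinity with $r$, the cohomology of every arithmetic subgroup of this unitary group is that of the compact dual of its symmetric space. The compact dual is the Grassmannian of $r$-planes in $\C^{2r}$. By Chern--Weil theory, the Chern classes of the tautological bundle correspond, up to sign, to those of $\cH_\zeta^+$. So for every $\Gamma''\subset\Gamma_{\varphi_r}$ of finite index,
\begin{equation}\label{borel}
H^*(\Gamma'')=\Q[\kappa_1,\kappa_2,\dots]
\end{equation}
in a range of degrees which tends to infinity with $r$ and does not depend on $\Gamma''$.

\begin{lma}\label{chern}
If $j>0$ and $j\equiv m \pmod 2$, then $\ch_j(\eta)=4\kappa_j$.
\end{lma}
\begin{proof}
Since $\cH_\zeta$ is flat, $\ch_j(\cH_\zeta^+-\cH_\zeta^-)=2\kappa_j$. Complex conjugation takes $\cH_\zeta$ to $\cH_{\bar\zeta}$. It multiplies $h(x,x)$ by $(-1)^m$ and $\ch_j$ by $(-1)^j$. Hence $\ch_j(\eta)=2(1+(-1)^{m+j})\kappa_j$.
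\end{proof}

\section{Comparison with the unknot}
\noindent
In this section we show that, in low degrees, the space of $K=K_\varphi$ differs from the space of the unknot only by its monodromy. This is not needed for Theorem~\ref{main}.

Assume that $n\ge11$ and put $d=n+2$. The number $N=\lfloor n/3\rfloor-3$ satisfies
$$
N+2\le m-4\quad\text{and}\quad N+2<(d-4)/3\le(d-7)/2 .
$$
Let $X$ be the exterior of $K$, and let $U=D^{n+1}\times S^1$ be that of the unknot.

\subsection{Block diffeomorphisms of the exterior}

\begin{lma}\label{block}
The groups $\pi_j(B\bDiff(X))$ are finite for $2\le j\le m-3$, and $\pi_0\bDiff(X)\to\Aut(H)$ has finite kernel. The same holds for $U$, with $H=0$.
\end{lma}
\begin{proof}
The manifold $X$ is a parallelizable homology circle with fundamental group $\Z$. For $j\ge1$, the rational normal invariants of $X\times D^j$, relative to the boundary, are
$$
\bigl(\pi_{d+j}(G/O)\oplus\pi_{d+j-1}(G/O)\bigr)\otimes\Q .
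$$
By Shaneson's splitting \cite{Sh}, $L_{d+j}(\Z[\Z])=L_{d+j}(\Z)\oplus L_{d+j-1}(\Z)$. Rationally, the two components of the surgery obstruction are the signature defects over $X\times D^j$ and over the product of a Seifert surface with $D^j$. By the signature theorem, the obstruction map is a rational isomorphism. Thus the structure sets of $X\times D^j$ are finite. It is therefore enough to prove the lemma with $\hAut(X)$ in place of $\bDiff(X)$.

By obstruction theory and duality, $\pi_j(\hAut(X))$ is controlled by the groups
$$
H^{q-j}(X,\partial X;\pi_q(X))\cong H_{d-q+j}(X;\pi_q(X)),
$$
with local coefficients. Let $0\le j\le m-4$. The pair $(X,\partial X)$ is $(m-1)$-connected, so only $q\ge m$ occurs. Then $\pi_q(X)=\pi_q(W)$ is finitely generated, and it is finite unless $q=1+s(m-1)$ for some $s$.

For $q=m$ and $j>0$, the group vanishes by the connectivity of $(X,\partial X)$. For $q=m$ and $j=0$, it is the group of endomorphisms of $H$ which commute with $\varphi$, and the obstruction to deforming $f$ to the identity is $f_*-1$. For $q=2m-1$, the group is $H_{j+2}(X;\pi_q(X))$. This vanishes, since $X\to S^1$ is $m$-connected and $2\le j+2<m$. For $q\ge3m-2$, it vanishes because $q-j>d$.

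All remaining groups are finite, and only finitely many are nonzero. The lemma follows. The argument includes $U$ as the case $g=0$.
\end{proof}

\subsection{The fibre of the monodromy map}
\noindent
Let $F$ be the homotopy fibre of $\cK_K\to B\Gamma$, where $\Gamma$ is the image of $\pi_1(\cK_K)$. Connected sum with an unknot does not change the Alexander module. It therefore defines an action of $\cU$ on $\cK_K$ over $B\Gamma$, and a map $\cU\to F$.

\begin{prp}\label{fibre}
The map $H_j(\cU)\to H_j(F)$ is an isomorphism for $j\le N+1$, and $\Gamma$ acts trivially on these groups.
\end{prp}
\begin{proof}
Isotopy extension gives a fibration
$$
\cK_K\longrightarrow B\Diff(X)\longrightarrow B\Diff(D^d).
$$
Boundary connected sum with disc bundles splits it, so $B\Diff(X)\simeq\cK_K\times B\Diff(D^d)$. In the same way $B\Diff(U)\simeq\cU\times B\Diff(D^d)$. Under these splittings, connected sum with $K$ corresponds to the map induced by the inclusion $U\subset X$ of a tubular neighborhood of a meridian. This inclusion is $(m-1)$-connected.

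We use three facts about the concordance spaces $\mathcal C(M)$ of $d$-manifolds.
\begin{itemize}
\item Stabilization is $\min((d-7)/2,(d-4)/3)$-connected \cite{Ig}.
\item An $l$-connected map induces an $(l-2)$-connected map of stable concordance spaces \cite{BLR,H1}.
\item There is a natural spectral sequence \cite{H1}
$$
E^1_{pq}=\pi_q\,\mathcal C(M\times I^p)\ \Longrightarrow\ \pi_{p+q+1}\bigl(\bDiff(M)/\Diff(M)\bigr).
$$
\end{itemize}
By the first two facts, $U\subset X$ induces an isomorphism on $E^1_{pq}$ for $q\le N+1$. Hence
$$
\bDiff(U)/\Diff(U)\longrightarrow\bDiff(X)/\Diff(X)
$$
is $(N+2)$-connected. Together with Lemma~\ref{block}, this shows that $\pi_j(\cU)\otimes\Q\to\pi_j(F)\otimes\Q$ is bijective for $2\le j\le N+1$ and surjective for $j=N+2$. So the universal covers of $\cU$ and $F$ have the same homology in degrees at most $N+1$.

The group $\pi_0\mathcal C(X)\cong\pi_0\mathcal C(U)$ is an abelian torsion group \cite{HW}. By Lemma~\ref{block} again, $\pi_1(\cU)$ and $\pi_1(F)$ are locally finite.

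These groups act trivially on the homology of the universal covers in our range. For $\cU$ this holds because it is an $H$-space. For $F$, restrict the action $F\times\cU\to F$ to a loop in $F$. This shows that the corresponding deck transformation fixes all classes coming from the universal cover of $\cU$, and in our range these are all classes. The remark at the beginning of Section~\ref{secspecial} now gives the first statement.

The same argument, applied to the action $\cK_K\times\cU\to\cK_K$ and a loop in $\cK_K$, gives the second.
\end{proof}

\section{Proofs}
\noindent
We now deduce Theorems~\ref{space}, \ref{stable} and~\ref{main}.

\subsection{Proof of Theorem~\ref{space}}\label{pfspace}
\noindent
By \eqref{factor} we have $\Gamma'\subset\Gamma\subset\Gamma_\varphi$. So $\Gamma$ has finite index, by Lemma~\ref{central}.

Let $\wt\cK\to\cK_K$ be the finite cover corresponding to $\Gamma'$. The family $\rho$ and connected sum give a map
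$$
\cL\times\cU\longrightarrow\wt\cK
$$
over $B\Gamma'$. On homotopy fibres it is a map $\Phi\times\cU\to F$. Since $c\ge m-2>N+1$, Propositions~\ref{loops} and~\ref{fibre} show that this is a homology isomorphism in degrees at most $N+1$. Hence $H^j(\wt\cK)\cong H^j(\cL\times\cU)$ for $j\le N$. In particular, $H^j(\wt\cK)\to H^j(F)=H^j(\cU)$ is surjective for $j\le N$.

The group $\Gamma$ acts trivially on $H^j(F)$. So the transfer of a class on $\wt\cK$ restricts on $F$ to $[\Gamma:\Gamma']$ times the restriction of the class itself. Thus $H^j(\cK_K)\to H^j(F)$ is also surjective for $j\le N$. The Leray--Hirsch argument gives the asserted isomorphism. It can be chosen multiplicative, because the cohomology of the connected $H$-space $\cU$ is a free graded commutative algebra. \qed

\subsection{Proof of Theorem~\ref{stable}}\label{pfstable}
\noindent
Take $r$ so large that \eqref{borel} holds in degrees at most $n$. By \eqref{borel} for $\Gamma'$ and Proposition~\ref{loops} with $c=n-3$, the ring $\Q[\kappa_1,\kappa_2,\dots]$ injects into $H^*(\cL)$ in degrees at most $n-3$. By \eqref{factor}, this map factors through $H^*(\cK_{K_r})$. This proves the first statement.

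The second follows from Theorem~\ref{space} and \eqref{borel} for $\Gamma$. The third follows from Theorem~\ref{index} and Lemma~\ref{chern}. \qed

\subsection{Proof of Theorem~\ref{main}}\label{pfmain}
\noindent
Let $n$ be even. All generators of $H^*(\cI')$ vanish on $\cK$, by Theorem~\ref{index} and Lemma~\ref{secant}. This proves (a). These generators detect the rational homotopy of $\cI'$, and the groups $\pi_k(\cI')$ are finitely generated. So (c) follows for even $n$.

Let $n=2m-1$. The generators have even degree, so $\pi_1(\cI')$ is finite. On a family over $S^k$ with $k\ge2$, the flat bundle $\cH$ is trivial. Then Theorem~\ref{index} shows that all Smale classes of positive degree vanish on the family. This proves (c) for odd $n$.

It remains to prove (b). By Lemma~\ref{secant}, $\Omega_m$ lies in the kernel. We must show that the classes $\Omega_i$ with $m/2<i<m$ are algebraically independent on $\cK'$. For $m=2$ there are none, so assume $m\ge3$.

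Let $\cI^0$ be the component of the standard embedding, and let $\cK^0=\cK\cap\cI^0$. Connected sum with a fixed knot in $\cK'$ takes $\cK^0$ into $\cK'$ and preserves the Smale classes of positive degree. So we may assume that $\cI'=\cI^0$.

Under connected sum, $H_*(\cI^0)$ is a polynomial algebra on spherical classes $x_i$ dual to the $\Omega_i$, where $m/2<i\le m$. The image $A$ of $H_*(\cK^0)$ is a subalgebra.

Let $m/2<i<m$. Then $\Omega_i$ has degree at most $2m-4=n-3$. By Theorem~\ref{stable}, it is nonzero on some homology class of $\cK_{K_r}$ when $r$ is large. The form of $K_r$ is hyperbolic, so by Theorem~\ref{index} the regular homotopy class of $K_r$ has finite order. After taking the connected sum with a suitable number of copies of $K_r$, we may therefore assume that this homology class lies in $\cK^0$. We obtain $y_i\in A$ with $\langle\Omega_i,y_i\rangle\ne0$.

The class $\Omega_i$ is primitive, so it vanishes on products. Hence $y_i$ is a nonzero multiple of $x_i$ plus a polynomial in the $x_j$ with $j<i$. By induction on $i$, the algebra $A$ contains $\Q[x_i:m/2<i<m]$. This algebra pairs perfectly with $\Q[\Omega_i:m/2<i<m]$, which therefore injects into $H^*(\cK^0)$. \qed

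\begin{thebibliography}{99}
\bibitem{AT} G. Arone and V. Turchin, {\em Graph-complexes computing the rational homotopy of high dimensional analogues of spaces of long knots}, Ann. Inst. Fourier {\bf 65} (2015).
\bibitem{At} M. F. Atiyah, {\em The signature of fibre-bundles}, in Global Analysis, Univ. Tokyo Press (1969), 73--84.
\bibitem{BM} A. Berglund and I. Madsen, {\em Rational homotopy theory of automorphisms of manifolds}, Acta Math. {\bf 224} (2020), 67--185.
\bibitem{Bo} A. Borel, {\em Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. {\bf 7} (1974), 235--272.
\bibitem{Bu} R. Budney, {\em Topology of knot spaces in dimension 3}, Proc. London Math. Soc. {\bf 101} (2010), 477--496.
\bibitem{BLR} D. Burghelea, R. Lashof and M. Rothenberg, {\em Groups of automorphisms of manifolds}, Lecture Notes in Math. {\bf 473}, Springer (1975).
\bibitem{BR} M. Bustamante and O. Randal-Williams, {\em On automorphisms of high-dimensional solid tori}, arXiv:2010.10887.
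\bibitem{CHS} S. S. Chern, F. Hirzebruch and J.-P. Serre, {\em On the index of a fibered manifold}, Proc. Amer. Math. Soc. {\bf 8} (1957), 587--596.
\bibitem{CSS} D. Crowley, T. Schick and W. Steimle, {\em The derivative map for diffeomorphism of discs: an example}, Geom. Topol. {\bf 27} (2023).
\bibitem{E} T. Ekholm, {\em Differential 3-knots in 5-space with and without self-intersections}, Topology {\bf 40} (2001), 157--196.
\bibitem{ES} T. Ekholm and A. Sz\H{u}cs, {\em Geometric formulas for Smale invariants of codimension two immersions}, Topology {\bf 42} (2003), 171--196.
\bibitem{FTW} B. Fresse, V. Turchin and T. Willwacher, {\em The rational homotopy of mapping spaces of $E_n$ operads}, arXiv:1703.06123.
\bibitem{H1} A. Hatcher, {\em Concordance spaces, higher simple-homotopy theory, and applications}, Proc. Sympos. Pure Math. {\bf 32}, Part 1 (1978), 3--21.
\bibitem{H2} A. Hatcher, {\em Spaces of knots}, arXiv:math/9909095.
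\bibitem{HW} A. Hatcher and J. Wagoner, {\em Pseudo-isotopies of compact manifolds}, Ast\'erisque {\bf 6} (1973).
\bibitem{HM} J. F. Hughes and P. M. Melvin, {\em The Smale invariant of a knot}, Comment. Math. Helv. {\bf 60} (1985).
\bibitem{Ig} K. Igusa, {\em The stability theorem for smooth pseudoisotopies}, $K$-Theory {\bf 2} (1988), 1--355.
\bibitem{Ir} D. Irikura, {\em Infinite-dimensionality of the rational homotopy groups of the space of long embeddings of codimension 2}, arXiv:2606.01903.
\bibitem{Kr} M. Kreck, {\em Isotopy classes of diffeomorphisms of $(k-1)$-connected almost-parallelizable $2k$-manifolds}, Lecture Notes in Math. {\bf 763}, Springer (1979), 643--663.
\bibitem{KR} A. Kupers and O. Randal-Williams, {\em On diffeomorphisms of even-dimensional discs}, J. Amer. Math. Soc. {\bf 38} (2025); arXiv:2007.13884.
\bibitem{LM} J. Lobo Fernandes and S. Mu\~noz-Ech\'aniz, {\em Diffeomorphism groups of solid tori and the rational pseudoisotopy stable range}, arXiv:2602.08140.
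\bibitem{MW} I. Madsen and M. Weiss, {\em The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. {\bf 165} (2007), 843--941.
\bibitem{Me} W. Meyer, {\em Die Signatur von lokalen Koeffizientensystemen und Faserb\"undeln}, Bonner Math. Schriften {\bf 53} (1972).
\bibitem{Mi} J. Milnor, {\em Infinite cyclic coverings}, in Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt (1968), 115--133.
\bibitem{No} S. P. Novikov, {\em Rational Pontrjagin classes. Homeomorphism and homotopy type of closed manifolds I}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 29} (1965), 1373--1388.
\bibitem{R1} O. Randal-Williams, {\em An upper bound for the pseudoisotopy stable range}, Math. Ann. {\bf 368} (2017); arXiv:1511.08557.
\bibitem{R2} O. Randal-Williams, {\em The family signature theorem}, arXiv:2204.11696.
\bibitem{Sh} J. L. Shaneson, {\em Wall's surgery obstruction groups for $G\times\Z$}, Ann. of Math. {\bf 90} (1969), 296--334.
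\bibitem{S} S. Smale, {\em The classification of immersions of spheres in Euclidean spaces}, Ann. of Math. {\bf 69} (1959), 327--344.
\bibitem{Wa} T. Watanabe, {\em Configuration space integral for long $n$-knots, the Alexander polynomial and knot space cohomology}, arXiv:math/0609742.
\end{thebibliography}
\end{document}
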